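\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tx}{{\sf Tx}}
\newcommand{\Rx}{{\sf Rx}}

\begin{document}

\title{$K$-User Erasure Interference Channels with Local CSIT Have Polylogarithmic Sum Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the sum capacity of $K$-user erasure interference networks grows when the transmitters have only \emph{local} channel state information. Vahid and Calderbank showed that for two users, delayed knowledge of the outgoing links is as good as global delayed knowledge, and they asked whether this holds for more users. It does not. Global delayed knowledge supports a sum-rate of order at least $\sqrt K$. In contrast, we prove that no code exceeds $O(\log^2K)$, even if each transmitter knows in advance its outgoing links, the links into its own receiver, and all direct links. The bound also holds for the X network, and it improves to $O(\log K)$ for linear codes.

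We also show that polylogarithmic growth does occur. Instantaneous knowledge of the outgoing links gives $\Omega(\sqrt{\log K})$ in the interference channel and $\Omega(\log K)$ in the X network. The latter determines the linear sum capacity of the X network to within a constant factor.
\end{abstract}

\section{Introduction}

The $K$-user interference channel (IC) is the basic model of a shared wireless medium. Interference alignment makes its sum-rate grow linearly in $K$ when the transmitters know the current state of every link \cite{CJ,NGJV}. In a large network that knowledge is very costly, so it is natural to ask which part of it is needed. The erasure, or binary fading, IC is a simple setting for this question. The signal at receiver $j$ in time slot $t$ is
\begin{equation}\label{eq:channel}
Y_j[t]=\bigoplus_{i=1}^K G_{ij}[t]X_i[t],
\end{equation}
where the inputs and gains lie in $\mathbb F_2$ and the gains are independent Bernoulli random variables.

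For $K=2$, the capacity region with global delayed channel state information at the transmitters (CSIT) was found in \cite{VMA}. Vahid and Calderbank \cite{VC} then showed that the same region is achievable when each transmitter learns only its own outgoing links. Their explanation was that a transmitter needs only to resolve the interference that it has itself caused. They asked whether the outgoing links still suffice for $K$ users, and noted that a tight outer-bound was missing.

We answer this question in the negative. Our main result is an outer-bound of $O(\log^2K)$ on the sum capacity, valid for arbitrary codes. It allows much more than delayed knowledge of the outgoing links: the transmitters may also know the links into their own receivers and all direct links, and they may know them noncausally. Global delayed CSIT gives $\Omega(\sqrt K)$. In a large network, therefore, stale knowledge of all links is worth far more than perfect knowledge of the nearby ones.

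Our second result shows that the bound cannot be replaced by a constant. With current knowledge of the outgoing links, the sum capacity grows like a power of $\log K$. For linear codes in the X network, our bounds meet at $\Theta(\log K)$.

The converse tracks how far the interference at the receivers is from uniform noise. We add the interferers in about $\log K$ stages and show that each stage halves this non-uniformity. The reason is that a transmitter that does not know the other transmitters' gains cannot hide from more than a logarithmic number of receivers per slot.

Most prior work on many users concerns degrees of freedom (DoF) in Gaussian networks. The value of delayed CSIT was established for the broadcast channel in \cite{MAT}. Abdoli, Ghasemi and Khandani \cite{AGK} conjectured that the DoF of the $K$-user IC with global delayed CSIT stay bounded. Castanheira, Silva and Gameiro \cite{CSG} disproved this by achieving $\lfloor\sqrt K\rfloor/2$. Schemes that use local CSIT appear in \cite{GMK,HC,LTH}, and converses for linear codes with two or three users appear in \cite{LAS}. As far as we know, no published outer-bound for $K$ users exploits the locality of CSIT to improve on the order $K/\log K$ that transmitter cooperation gives under delayed CSIT \cite{MAT}.

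Section~\ref{sec:problem} defines the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the two theorems. Section~\ref{sec:disc} describes the gaps that remain, and Section~\ref{sec:conc} concludes.

\section{Problem Setting}\label{sec:problem}

There are $K\ge2$ transmitters and $K$ receivers, related by \eqref{eq:channel}. The gain $G_{ij}[t]$ from $\Tx_i$ to $\Rx_j$ is Bernoulli with parameter $p\in(0,1)$, independently over $i,j,t$. We put $q=1-p$. The links with $i=j$ are \emph{direct} and the others are \emph{cross} links. The block length is $n$, and $G$ denotes all gains in the block. The receivers know $G$.

In the \emph{X network}, $\Tx_i$ has a message $W_{ij}$ for each $\Rx_j$. The messages are uniform, mutually independent, and independent of $G$. The IC is the special case in which only the messages $W_{ii}$ are present. We write $W_i=(W_{ij})_j$ for the messages of $\Tx_i$, $W^j=(W_{ij})_i$ for those of $\Rx_j$, and $W$ for all of them.

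The input $X_i[t]$ is an arbitrary function of $W_i$ and of the gains in the \emph{view} of $\Tx_i$ at time $t$. We consider five views.
\begin{itemize}
\item View V.0 (no CSIT): $\Tx_i$ knows no gains.
\item View V.D (outgoing, delayed): $\Tx_i$ knows $G_{ij}[t']$ for all $j$ and all $t'<t$.
\item View V.I (outgoing, instantaneous): $\Tx_i$ knows $G_{ij}[t']$ for all $j$ and all $t'\le t$.
\item View V.L (all local links, noncausal): $\Tx_i$ knows $G_{ij}[t']$, $G_{ji}[t']$ and $G_{jj}[t']$ for all $j$ and all $t'\le n$.
\item View V.G (global, delayed): $\Tx_i$ knows all gains at all times $t'<t$.
\end{itemize}
Each of the first three views is contained in the next. View V.D is the $K$-user form of View V.2 in \cite{VC}. Every local view in that paper is built from the three kinds of links in V.L.

A sum-rate is achievable if there is a sequence of codes with that total rate, in bits per slot, whose average error probability tends to zero. Randomized encoders do not help, since their randomness can be fixed. We denote the sum capacities under view V by $C_{\rm IC}(\text V)$ and $C_{\rm X}(\text V)$, so that $C_{\rm IC}(\text V)\le C_{\rm X}(\text V)$.

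A code is \emph{linear} if each $W_{ij}$ is a string of bits and each $X_i[t]$ is an $\mathbb F_2$-linear function of $W_i$, with coefficients that depend arbitrarily on the view. The superscript ``lin'' restricts the capacities to such codes.

Entropies and $\log$ are in base two. For a set $S$ of slots, $X^S=(X[t])_{t\in S}$. Products such as $G_{ij}X_i$ are taken slot by slot. In asymptotic statements, $p$ is fixed and $K\to\infty$.

\section{Statement of the Main Results}\label{sec:main}

\subsection{Benchmarks}

With no CSIT, the receivers are statistically equivalent, and each of them can decode every message. The sum capacity is then that of a multiple-access channel, $1-q^K$, which is less than one bit.

With global delayed CSIT, the sum capacity grows polynomially. The next statement is a binary version of the scheme in \cite{CSG}, and we claim no novelty for its idea. Appendix~\ref{app:global} gives the proof.

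\begin{proposition}\label{prop:global}
We have
\[
C_{\rm IC}(\text{V.G})\ge\frac{\sqrt K-1/\min(p,q)}{4+1/p}.
\]
\end{proposition}

\subsection{Main Results}

\begin{theorem}\label{thm:converse}
There is an absolute constant $c$ such that, for all $K\ge2$ and $0<p<1$,
\begin{equation}
C_{\rm X}(\text{V.L})\le\frac{c\log^2K}{pq},\qquad
C^{\rm lin}_{\rm X}(\text{V.L})\le\frac{c\log K}{pq}.
\end{equation}
\end{theorem}

The same bounds follow for the IC and for Views V.D and V.I.

\begin{theorem}\label{thm:ach}
Suppose $Kp\ge1$, and let $k$ be the largest integer with $k\le Kpq^{k-1}$. Then
\begin{equation}
C^{\rm lin}_{\rm X}(\text{V.I})\ge\frac k6,\qquad
C^{\rm lin}_{\rm IC}(\text{V.I})\ge\frac{p\lfloor\sqrt k\rfloor}{7}.
\end{equation}
\end{theorem}

Since $k=(1+o(1))\log K/\log(1/q)$, these results give the following picture.

\begin{corollary}
Fix $p\in(0,1)$.
\begin{enumerate}
\item The outgoing links do not suffice for many users:
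\[
\frac{C_{\rm IC}(\text{V.G})}{C_{\rm IC}(\text{V.D})}=\Omega\left(\frac{\sqrt K}{\log^2K}\right).
\]
The same holds with V.I or V.L in place of V.D.
\item Under V.I or V.L, both $C_{\rm IC}$ and $C_{\rm X}$ are $(\log K)^{\Theta(1)}$.
\item Under V.I or V.L, $C^{\rm lin}_{\rm X}=\Theta(\log K)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The proof gives the explicit bound \eqref{eq:explicit}. Its constants are large and have not been optimized, so the separation is a statement about scaling. We do not determine the smallest $K$ at which the outgoing links stop being sufficient.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}: Adding the Interferers in Stages}\label{sec:converse}

The \emph{deficiency} of a random binary vector is its length minus its entropy. A receiver cannot obtain more bits than the deficiency of the interference that it sees, so we aim to bound the sum of the deficiencies over the receivers.

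We first reveal the inputs in the slots that carry little entropy, which is cheap. We then condition on enough gains to make half of the transmitters independent. Finally, we add these transmitters in stages.

Throughout, we set
\begin{equation}\label{eq:params}
\begin{aligned}
T&=\lceil\log K\rceil, & M&=\frac{256\ln(4eK^2)}{pq},\\
D&=56T\mu+56,
\end{aligned}
\end{equation}
where $\mu=M$ for arbitrary codes and $\mu=1024/(pq)$ for linear codes.

\subsection{Two Lemmas}

The first lemma is a standard fact about greedy vectors of set functions \cite{Fuj}. Given an ordering of a finite set, let $P_t$ be the set of elements that precede $t$.

\begin{lemma}\label{lem:order}
Let $\phi$ be a real function on the subsets of a finite set $S$, with $\phi(\emptyset)=0$ and $\phi(E)\ge r|E|$ for all $E\subseteq S$. Then there is a random ordering of $S$ such that
\[
\E\big[\phi(P_t\cup\{t\})-\phi(P_t)\big]\ge r\quad\text{for all }t\in S.
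\]
\end{lemma}

\begin{IEEEproof}
Given weights $y_t\ge0$, order $S$ by decreasing weight. Summation by parts writes $\sum_ty_t[\phi(P_t\cup\{t\})-\phi(P_t)]$ as a nonnegative combination of the values of $\phi$ on initial segments. The sum is therefore at least $r\sum_ty_t$. The minimax theorem gives the claim.
\end{IEEEproof}

The second lemma is the heart of the converse. It concerns a single transmitter whose receivers see arbitrary additive noise, possibly with memory. The transmitter may adapt to its own gains in any way, but it is independent of the noise.

\begin{lemma}\label{lem:key}
Let $S$ be a set of $N\ge1$ slots, and let $j$ range over a finite set. Suppose that the following hold.
\begin{itemize}
\item The vectors $G_j\in\mathbb F_2^S$ have independent Bernoulli$(p)$ entries.
\item The input $X\in\mathbb F_2^S$ and the state $\Gamma$ are jointly distributed, and $\Gamma$ determines every $G_j$.
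\item The pairs $(Z_j,U_j)$, with $Z_j\in\mathbb F_2^S$, are independent of each other and of $(X,\Gamma)$.
\item Each $U_j$ specifies an ordering of $S$. Writing $Z_j^{<t}$ for the coordinates that precede $t$ in this ordering, there is $r\ge M$ such that, for all $t\in S$,
\begin{equation}\label{eq:load}
\sum_j\Big(1-H\big(Z_j[t]\,\big|\,Z_j^{<t},U_j\big)\Big)\ge r.
\end{equation}
\end{itemize}
Put $Y_j=G_jX\oplus Z_j$. Then
\begin{equation}\label{eq:key}
\sum_jI(X;Y_j\mid\Gamma,U_j)\ge\frac r\mu\left(H(X\mid\Gamma)-\frac{4N}K\right)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu=M$;
\item[(b)] $\mu=1024/(pq)$, provided that $X$ given $\Gamma$, and each $Z_j$ given $U_j$, are uniform on affine subspaces.
\end{enumerate}
\end{lemma}

We prove (a) here and (b) in Appendix~\ref{app:linear}. Both proofs use the Chernoff bound in the following form: a sum of independent $[0,1]$-valued variables with mean at least $m$ falls below $m/2$ with probability at most $e^{-m/8}$.

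\begin{IEEEproof}[Proof of (a)]
Form a random set $J$ by including each $j$ independently with probability $M/r$. The pairs $(Y_j,U_j)$ are independent given $(X,\Gamma)$, so
\[
I\big(X;(Y_j,U_j)_{j\in J}\mid\Gamma,J\big)\le\frac Mr\sum_jI(X;Y_j\mid\Gamma,U_j).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:decode}
H\big(X\mid\Gamma,J,(Y_j,U_j)_{j\in J}\big)\le2N/K.
\end{equation}
We do so with a decoder that ignores the distribution of $X$.

Let $Q_j(z)=\Pr(Z_j=z\mid U_j)$, and let $\hat X$ maximize $\prod_{j\in J}Q_j(Y_j\oplus G_jx)$ over all $x\in\mathbb F_2^S$. For $v\in\mathbb F_2^S$, define
\[
\Lambda(v)=\prod_{j\in J}\sqrt{\frac{Q_j(Z_j\oplus G_jv)}{Q_j(Z_j)}}.
\]
The error $\Delta=\hat X\oplus X$ satisfies $\Lambda(\Delta)\ge1$. The function $\Lambda$ does not involve $X$, which is why the dependence of $X$ on the gains will not matter.

Let $a_j(t)=\Pr(Z_j[t]=1\mid Z_j^{<t},U_j)$, and put
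\[
b_j(t)=(1-2a_j(t))^2,\qquad L(t)=\sum_{j\in J}b_j(t).
\]
The binary entropy function satisfies $h_2(a)\ge4a(1-a)$. Hence \eqref{eq:load} gives $\E L(t)\ge M$. Call $t$ \emph{weak} if $L(t)<M/2$, and let $N_0$ be the number of weak slots. With $\epsilon=1/(4K^2)$, the Chernoff bound gives
\begin{equation}\label{eq:weak}
\E N_0\le Ne^{-M/8}\le\epsilon N.
\end{equation}

We next prove a weighted form of the Bhattacharyya bound \cite{Gal}. For every fixed $v$ with support $V$,
\begin{equation}\label{eq:bhat}
\E\left[\Lambda(v)\exp\Big(\frac{pq}2\sum_{t\in V}L(t)\Big)\right]\le1.
\end{equation}
Given $J$ and the states $U_j$, the left side is a product over $j\in J$ of the terms
\[
\E_{G_j}\sum_z\sqrt{Q_j(z)Q_j(z\oplus G_jv)}\,\exp\Big(\frac{pq}2\sum_{t\in V}b_j(t)\Big),
\]
where $b_j(t)$ is evaluated at $z$. Factor both probabilities by the chain rule in the ordering of $U_j$. Then eliminate the slots from last to first, summing over $z[t]$ and averaging over $G_j[t]$ together.

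When slot $t$ is eliminated, the earlier coordinates of $z$ and of $z\oplus G_jv$ are fixed. So are $a=a_j(t)$ and $b=b_j(t)$. The square roots of the two conditional distributions of coordinate $t$ are unit vectors, $\alpha=(\sqrt{1-a},\sqrt a)$ and some $\alpha'$. If $t\notin V$, the slot contributes $\langle\alpha,\alpha'\rangle\le1$. If $t\in V$, let $\bar\alpha$ be $\alpha$ with its entries swapped. The slot then contributes $e^{pqb/2}$ times
\begin{align*}
\langle q\alpha+p\bar\alpha,\alpha'\rangle&\le\|q\alpha+p\bar\alpha\|\\
&=\sqrt{1-2pq\big(1-\sqrt{1-b}\big)}\le e^{-pqb/2}.
\end{align*}
Every contribution is at most one, which proves \eqref{eq:bhat}.

Suppose that $\Delta$ has Hamming weight $w\ge\max(\epsilon N,2N_0)$. At least half of its support is not weak, so the quantity in brackets in \eqref{eq:bhat}, evaluated at $v=\Delta$, is at least
\[
e^{pqMw/8}=(e/\epsilon)^{32w}.
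\]
For $w\ge\epsilon N$ there are at most $(e/\epsilon)^w$ vectors of weight $w$. By Markov's inequality and the union bound, this case has probability at most $\sum_{w\ge1}(\epsilon/e)^{31w}\le\epsilon$.

Together with \eqref{eq:weak}, this shows that the expected weight of $\Delta$ is at most $4\epsilon N=N/K^2$. The entropy in \eqref{eq:decode} is therefore at most
\[
H(\Delta)\le Nh_2(K^{-2})\le2N/K,
\]
since $h_2(x)\le2\sqrt x$.
\end{IEEEproof}

\subsection{Revealing the Lightly Used Slots}

Take any code for View V.L, and fix the values of all direct gains. From now on, only the cross gains are random. We will prove that
\begin{equation}\label{eq:goal}
\sum_jI(W^j;Y_j^n\mid G)\le(D+2M+2)n+\tfrac12H(W).
\end{equation}
Averaging over the direct gains and applying Fano's inequality then shows that every achievable sum-rate $R$ satisfies
\begin{equation}\label{eq:explicit}
R\le2(D+2M+2)=112T\mu+4M+116.
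\end{equation}
By \eqref{eq:params}, this gives both bounds of Theorem~\ref{thm:converse}.

Let $S^*\subseteq\{1,\dots,n\}$ minimize
\[
\sum_iH(X_i^S\mid G)-D|S|.
\]
Let $B$ be its complement, and write $X_i^*=X_i^{S^*}$ and $X^*=(X_i^*)_i$. Comparing $S^*$ with the empty set gives $H(X^*\mid G)\le Dn$. The messages $W^j$ are independent, so $\sum_jI(W^j;X^*\mid G)\le Dn$. Thus
\begin{equation}\label{eq:reveal}
\sum_jI(W^j;Y_j^n\mid G)\le Dn+\sum_jI(W^j;Y_j^n\mid X^*,G).
\end{equation}

Comparing $S^*$ with $S^*\cup S$ gives
\[
\sum_iH(X_i^S\mid X_i^*,G)\ge D|S|\quad\text{for all }S\subseteq B.
\]
Apply Lemma~\ref{lem:order} to the left side. For each realization $g$ of the gains and each $t\in B$, let $\eta_{it}(g)$ be the average, over the resulting random ordering, of
\[
H\big(X_i[t]\mid X_i^{P_t},X_i^*,G=g\big).
\]
Then $\eta_{it}\in[0,1]$ depends only on the view of $\Tx_i$, and
\begin{equation}\label{eq:etamean}
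\sum_i\E\,\eta_{it}(G)\ge D\quad\text{for all }t\in B.
\end{equation}
Since conditioning reduces entropy, the chain rule also gives
\begin{equation}\label{eq:etabase}
H(X_i^S\mid X_i^*,G=g)\ge\sum_{t\in S}\eta_{it}(g)\quad\text{for all }S\subseteq B.
\end{equation}

\subsection{Making the Interferers Independent}

Let $\cA$ be a uniformly random subset of $\{1,\dots,K\}$, independent of everything else. Let $\Theta$ consist of all gains into the receivers in $\cA$, and put $G_i'=(G_{ij})_{j\notin\cA}$.

For $i\in\cA$, every gain in the view of $\Tx_i$ is fixed, belongs to $\Theta$, or belongs to $G_i'$. Hence, given $(\cA,\Theta)$, the triples
\[
(G_i',W_i,X_i^n),\qquad i\in\cA,
\]
are independent, and each $G_i'$ has independent Bernoulli$(p)$ entries.

We check that this conditioning leaves enough entropy in almost every slot. Define
\[
o_t=\sum_{i\in\cA}\E[\eta_{it}\mid\cA,\Theta],\qquad
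B'=\{t\in B:o_t\ge D/14\}.
\]
We use the following case of Finner's inequality \cite{Fin}. If the $u_i\ge0$ are functions of independent variables, and each variable enters at most two of them, then $\E\prod_iu_i\le\prod_i(\E u_i^2)^{1/2}$.

Take $u_i=(1+e^{-\eta_{it}})/2$. The gains of a cross link are seen by only two transmitters, so the inequality applies. Moreover $u_i^2\le u_i\le1-0.3\eta_{it}$. Jensen's inequality and \eqref{eq:etamean} now give
\[
\E e^{-o_t}\le\E\exp\Big(-\sum_{i\in\cA}\eta_{it}\Big)=\E\prod_{i=1}^Ku_i\le e^{-D/7}.
\]
Hence $\Pr(t\notin B')\le e^{-D/14}\le1/K$ for $t\in B$, and
\begin{equation}\label{eq:bad}
\E|B\setminus B'|\le n/K.
\end{equation}

For $j\notin\cA$, define the interference from $\cA$ and its state by
\[
Z_j=\bigoplus_{i\in\cA}G_{ij}X_i,\qquad U_j=(G_i',X_i^*,W_{ij})_{i\in\cA}.
\]
Let $\delta_j=|B'|-H(Z_j^{B'}\mid U_j)$, computed for the given value of $(\cA,\Theta)$.

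The output $Y_j^{S^*}$ is a function of $(X^*,G)$. Also, the transmitted signals are independent given $(X^*,W^j,G)$, so removing some of them from $Y_j$ cannot increase its conditional entropy. For each value of $\cA$ and each $j\notin\cA$, we therefore have
\begin{align*}
I(W^j;Y_j^n\mid X^*,G)&\le|B|-H(Y_j^B\mid X^*,W^j,G)\\
&\le|B|-H(Z_j^B\mid X^*,W^j,G)\\
&\le\E\big[\,|B\setminus B'|+\delta_j\,\big|\,\cA\big].
\end{align*}
Sum over $j\notin\cA$ and average over $\cA$. Using \eqref{eq:bad}, we obtain
\begin{equation}\label{eq:half}
\frac12\sum_jI(W^j;Y_j^n\mid X^*,G)\le n+\E\sum_{j\notin\cA}\delta_j.
\end{equation}

By \eqref{eq:reveal} and \eqref{eq:half}, inequality \eqref{eq:goal} follows once we show that, for every value of $(\cA,\Theta)$,
\begin{equation}\label{eq:deficiency}
\sum_{j\notin\cA}\delta_j\le Mn+\tfrac14H(W).
\end{equation}

\subsection{Each Stage Halves the Deficiency}

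Fix $(\cA,\Theta)$. In this subsection, $i$ ranges over $\cA$ and $j$ over its complement. Put $\Gamma_i=(G_i',X_i^*)$. By \eqref{eq:etabase} and the definition of $B'$,
\begin{equation}\label{eq:overload}
\sum_iH(X_i^S\mid\Gamma_i)\ge\frac D{14}|S|\quad\text{for all }S\subseteq B'.
\end{equation}

Give each transmitter an independent stage $\sigma_i$, uniform on $\{1,\dots,T\}$, and write $\sigma=(\sigma_i)_i$. For $0\le s\le T$, define
\begin{align*}
Z_{j,s}&=\bigoplus_{i:\,\sigma_i\le s}G_{ij}X_i,\\
f_s(S)&=\sum_j\big(|S|-H(Z_{j,s}^S\mid U_j,\sigma)\big),\\
e_s&=\max_{S\subseteq B'}\big(f_s(S)-r_s|S|\big),\qquad r_s=2^{T-s}M.
\end{align*}
Thus $e_s\ge0$ measures the total deficiency in excess of $r_s$ per slot. Since $f_0(S)\le K|S|\le r_0|S|$, we have $e_0=0$. We claim that
\begin{equation}\label{eq:step}
e_s\le e_{s-1}+\frac{H(W)}{4T},\qquad s=1,\dots,T.
\end{equation}
This implies \eqref{eq:deficiency}, because $\sum_j\delta_j=f_T(B')\le Mn+e_T$.

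To prove \eqref{eq:step}, let $S$ attain $e_s$. We may assume that $S\ne\emptyset$. By maximality,
\[
f_s(S)-f_s(S\setminus E)\ge r_s|E|\quad\text{for all }E\subseteq S.
\]
Apply Lemma~\ref{lem:order} to the left side, and reverse the ordering that it provides. This gives a random ordering $\pi$ of $S$, independent of everything else, with
\[
\E\big[f_s(P_t\cup\{t\})-f_s(P_t)\big]\ge r_s\quad\text{for all }t\in S.
\]
For each $j$, let $(\tilde Z_j,\tilde U_j)$ be a copy of $(Z_{j,s}^S,(U_j,\sigma,\pi))$. Take these copies independent of one another and of all the original variables. They satisfy \eqref{eq:load} with $r=r_s\ge M$. Define
\[
m_{ij}=I\big(X_i^S;\,G_{ij}^SX_i^S\oplus\tilde Z_j\,\big|\,\Gamma_i,W_{ij},\tilde U_j\big).
\]
We bound $\sum_{i,j}m_{ij}$ from both sides.

\emph{Upper bound.} This step uses the diminishing increments of the entropy of independent sums \cite{Mad}. Fix $\sigma$ and $j$. The inputs are independent given $U_j$, so
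\begin{align*}
H(Z_{j,s}^S\mid U_j)&-H(Z_{j,s-1}^S\mid U_j)\\
&=I\big((X_i^S)_{i:\sigma_i=s};Z_{j,s}^S\mid U_j\big)\\
&\ge\sum_{i:\,\sigma_i=s}I(X_i^S;Z_{j,s}^S\mid U_j).
\end{align*}
Now condition only on the event $\sigma_i=s$, which has probability $1/T$. The term for $i$ is the information about $X_i^S$ seen through the noise of the \emph{other} transmitters of stage at most $s$.

In distribution, $\tilde Z_j$ is that same noise plus an independent term, namely a fresh copy of the signal of $\Tx_i$ that is present with probability $s/T$. By data processing, the conditional average of the term for $i$ is at least $m_{ij}$. Hence
\begin{equation}\label{eq:upper}
f_{s-1}(S)-f_s(S)\ge\frac1T\sum_{i,j}m_{ij}.
\end{equation}

\emph{Lower bound.} Conditioning on $W_{ij}$ lowers a mutual information by at most $H(W_{ij})$. Apply Lemma~\ref{lem:key} to each $(X_i^S,\Gamma_i)$ with the noises $(\tilde Z_j,\tilde U_j)$. For a linear code, case (b) applies: once the gains and stages are fixed, all signals and all remaining conditioning variables are linear functions of uniform bits. By \eqref{eq:overload} and \eqref{eq:params},
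\begin{align*}
\sum_{i,j}m_{ij}&\ge\frac{r_s}\mu\Big(\frac D{14}-4\Big)|S|-H(W)\\
&=4Tr_s|S|-H(W).
\end{align*}
The left side is nonnegative, so it is also at least one quarter of the right side. Substituting in \eqref{eq:upper} gives
\[
f_{s-1}(S)\ge f_s(S)+r_s|S|-\frac{H(W)}{4T}.
\]
Since $r_{s-1}=2r_s$, we conclude that
\[
e_{s-1}\ge f_{s-1}(S)-2r_s|S|\ge e_s-\frac{H(W)}{4T}.
\]
This is \eqref{eq:step}, and the proof of Theorem~\ref{thm:converse} is complete.

\section{Proof of Theorem~\ref{thm:ach}: Opportunistic Delivery of Side Information}\label{sec:ach}

\subsection{The X Network}

Among many transmitters, some happen to be heard by only one of $k$ chosen receivers, and they can recognize this from their outgoing links. The same kind of multiuser diversity is used for cellular uplinks in \cite{JPS}.

Let $\theta=pq^{k-1}$ and $\ell=\lfloor1/\theta\rfloor$. The choice of $k$ ensures that $k\ell\le K$. In each slot, a fixed schedule selects $k$ \emph{listeners} among the receivers and assigns them disjoint \emph{teams} of $\ell$ transmitters each.

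A member $\Tx_i$ of the team of $\Rx_j$ \emph{fires} if $G_{ij}[t]=1$ and its gains to the other listeners are all zero. This happens with probability $\theta$. If it fires, it sends the coded bit of $W_{ij}$ allotted to that slot. Every transmitter that does not fire sends $0$.

A listener hears only the firing members of its own team. It knows all gains, so it knows who fired, and it recovers a bit whenever exactly one member does. Each team member thus has a memoryless erasure channel to its listener, with success probability $\theta(1-\theta)^{\ell-1}$. Linear codes achieve the capacity of this channel. The total rate per listener is
\[
\ell\theta(1-\theta)^{\ell-1}\ge\frac1{2e}>\frac16,
\]
because $\ell\theta\ge1/2$ and $(1-\theta)^{1/\theta-1}\ge1/e$.

Let the schedule cycle through all choices of listeners and teams. By symmetry, every pair $(i,j)$ then has a reliable link of rate greater than $k/(6K^2)$, and all these links operate simultaneously. This proves the first bound.

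\subsection{The Interference Channel}

The previous scheme needs many transmitters to hold data for each receiver, whereas in the IC only one does. We create such data by letting the users interfere. Put $d=\lfloor\sqrt k\rfloor$.

\noindent{\bf Phase 1}: This phase lasts $m$ slots, where $m$ is a large multiple of $\binom Kd$, and cycles through all sets of $d$ users. Each user in the current set sends the next bit of a linear erasure codeword for its own message. The others send $0$.

\noindent{\bf Phase 2}: For each $i\ne j$, $\Tx_i$ delivers to $\Rx_j$ the bits that it sent in the slots it shared with user $j$. The number of these bits is
\[
m\frac{d(d-1)}{K(K-1)}\le\frac{mk}{K^2}.
\]
The scheme of the previous subsection delivers all of them in $6m$ slots, with error probability tending to zero as $m\to\infty$.

\noindent{\bf Decoding}: Each $\Rx_j$ subtracts all interference from its $md/K$ slots of Phase~1. What remains is an erasure channel with success probability $p$. Any total of fewer than $(p-\epsilon)md$ bits, shared equally, is therefore delivered reliably in $7m$ slots, for every $\epsilon>0$. The code is linear, and its sum-rate approaches $pd/7$. This proves the second bound.

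\section{Discussion}\label{sec:disc}

\subsection{Why the Two-User Principle Fails}

With two users, each receiver has one interferer, and that interferer can resolve its own interference. With many users this is still possible, but separate repairs are expensive: in Section~\ref{sec:ach}, a receiver collects $d-1$ extra bits for each slot of its own. In Appendix~\ref{app:global}, the transmitters use global knowledge to agree on which of their bits to combine, and one repair bit per transmitter then serves many slots at all receivers. Theorem~\ref{thm:converse} shows that no code can reproduce this gain from local views.

\subsection{The Remaining Gaps}

Our bounds agree in order only for linear codes in the X network. For arbitrary codes under V.I or V.L, the sum capacity of the X network lies between orders $\log K$ and $\log^2K$. That of the IC lies between orders $\sqrt{\log K}$ and $\log^2K$.

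The extra logarithm for nonlinear codes cannot be removed by sharpening Lemma~\ref{lem:key} alone. Let $X$ have independent Bernoulli$(K^{-1/2})$ entries, and let $K$ receivers have independent Bernoulli$(1/4)$ noise. Then $r$ is of order $K$. Each receiver gains $O(K^{-1/2})$ bits per slot, while $X$ has entropy of order $K^{-1/2}\log K$ per slot. Thus \eqref{eq:key} requires $\mu=\Omega(\log K)$.

Theorem~\ref{thm:ach} uses the current gains. Under the delayed view V.D, we do not know whether the sum capacity is unbounded.

\section{Conclusion and Future Directions}\label{sec:conc}

The sum capacity of the $K$-user erasure IC grows polynomially with global delayed CSIT and at most polylogarithmically with local CSIT, however timely the local knowledge is. The sufficiency of the outgoing links established in \cite{VC} therefore does not extend to large networks.

Two problems seem natural. One is to find the exact power of $\log K$ for each local view. The other is to prove a similar bound for Gaussian networks at a fixed signal-to-noise ratio. Our proof does not cover that case, since it relies on the interference approaching a uniform distribution on a finite group.

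\appendices

\section{Proof of Lemma~\ref{lem:key} for Linear Codes}\label{app:linear}

Let $\cN$ be the direction space of $X$ given $\Gamma$, and let $\cZ_j$ be that of $Z_j$ given $U_j$. Then $H(X\mid\Gamma)=\E\dim\cN$. Define $b_j(t)=1$ if coordinate $t$ is a function of the earlier coordinates on $\cZ_j$, and $b_j(t)=0$ otherwise. This is determined by $U_j$, and \eqref{eq:load} says that $\sum_j\E b_j(t)\ge r$.

Put $M_0=128/(pq)$ and $m=\lfloor r/M_0\rfloor$. Since $r\ge M$,
\[
m\ge\ln(4eK^2),\qquad m\ge\frac r{2M_0}.
\]
Assign each $j$ independently and uniformly to one of $m$ groups $J_1,\dots,J_m$. Define
\[
\cN_\nu=\{v\in\cN:G_jv\in\cZ_j\text{ for all }j\in J_\nu\}.
\]
Given $\Gamma$, the grouping, and the outputs and states of group $\nu$, the input is uniform on a translate of $\cN_\nu$. As in case (a), it follows that
\begin{equation}\label{eq:codim}
\sum_jI(X;Y_j\mid\Gamma,U_j)\ge\sum_{\nu=1}^m\E(\dim\cN-\dim\cN_\nu).
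\end{equation}

\emph{Layers of a subspace.} We use the principal partition of a code \cite{Fuj}, and derive the facts that we need. Let $\cN(E)$ consist of the vectors of $\cN$ supported in $E$. For $0\le\lambda\le1$, consider maximizing
\[
\dim\cN(E)-\lambda|E|\quad\text{over }E\subseteq S.
\]
If $\cN'$ is a subspace of $\cN$, the natural map
\[
\cN'(E')/\cN'(E\cap E')\longrightarrow\cN(E\cup E')/\cN(E)
\]
is injective. So if $E$ is a maximizer for $\cN$ and $E'$ is a maximizer for $\cN'$, then $E\cup E'$ is a maximizer for $\cN$. Taking $\cN'=\cN$ shows that there is a unique largest maximizer $E_\lambda(\cN)$. In general, we get $E_\lambda(\cN')\subseteq E_\lambda(\cN)$.

The maximum value is piecewise linear in $\lambda$, with slope $-|E_\lambda(\cN)|$. It equals $\dim\cN$ at $\lambda=0$ and zero at $\lambda=1$. Therefore
\begin{equation}\label{eq:layers}
\dim\cN=\int_0^1|E_\lambda(\cN)|\,d\lambda.
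\end{equation}
For $\lambda>0$, every coordinate of $E'=E_\lambda(\cN')$ is nonzero in some vector of $\cN'(E')$, since otherwise it could be dropped. A uniformly random vector of $\cN'(E')$ thus has mean weight $|E'|/2$. In particular,
\begin{equation}\label{eq:heavy}
\cN'(E')\text{ contains a vector of weight at least }|E'|/2.
\end{equation}

\emph{Most groups exclude heavy vectors.} Let $L_\nu(t)=\sum_{j\in J_\nu}b_j(t)$, which has mean at least $M_0$. For a nonempty $E\subseteq S$, call group $\nu$ \emph{weak on $E$} if $L_\nu(t)<M_0/2$ for more than $|E|/8$ slots of $E$. By the Chernoff and Markov inequalities, this has probability at most $8e^{-M_0/8}\le1/4$.

Say that group $\nu$ \emph{fails on $E$} if it is not weak on $E$, but some $v$ supported in $E$, of weight at least $|E|/4$, satisfies $G_jv\in\cZ_j$ for all $j\in J_\nu$.

Condition on the grouping and on the states $U_j$. For a fixed $v$ with support $V$, expose the gains in the ordering of $U_j$. Each $t\in V$ with $b_j(t)=1$ prescribes the value of $G_j[t]$, so
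\[
\Pr(G_jv\in\cZ_j)\le\exp\Big(-pq\sum_{t\in V}b_j(t)\Big).
\]
Here we used $\max(p,q)\le1-pq$. If the group is not weak on $E$ and $|V|\ge|E|/4$, then $\sum_{t\in V}L_\nu(t)\ge M_0|E|/16$. A union bound over $v$ shows that the group fails on $E$ with probability at most $2^{|E|}e^{-8|E|}\le e^{-7|E|}$.

Different groups use independent gains. The probability that at least $m/4$ of them fail on $E$ is therefore at most
\[
2^me^{-7m|E|/4}\le e^{-m|E|}.
\]
Let $\mathcal F$ be the event that this happens for some $E$ with $|E|\ge N/K$. There are at most $(eK)^a$ such sets of size $a$, and so
\[
\Pr(\mathcal F)\le\sum_{a\ge1}(eKe^{-m})^a\le\sum_{a\ge1}(4K)^{-a}\le\frac1K.
\]

\emph{Conclusion.} Fix $\lambda>0$, let $E=E_\lambda(\cN)$, and let $w$ be the number of groups that are weak on $E$ (with $w=0$ if $E$ is empty). If a group is not weak and does not fail on a nonempty $E$, then \eqref{eq:heavy} gives $|E_\lambda(\cN_\nu)|<|E|/2$. Hence
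\begin{align*}
\sum_\nu\big(|E|-|E_\lambda(\cN_\nu)|\big)
&\ge\frac{|E|}2\Big(\frac{3m}4-w\Big)\\
&\quad-\frac m2\Big(\frac NK+N\mathbf 1_{\mathcal F}\Big).
\end{align*}
The last term makes the right side negative when $|E|<N/K$ or $\mathcal F$ occurs, so the inequality holds in those cases too.

The set $E$ is a function of $\Gamma$, and is therefore independent of the grouping and the states. Thus $\E[w\mid\Gamma]\le m/4$. Take expectations and integrate over $\lambda$. By \eqref{eq:codim} and \eqref{eq:layers},
\[
\sum_jI(X;Y_j\mid\Gamma,U_j)\ge\frac m4\Big(H(X\mid\Gamma)-\frac{4N}K\Big).
\]
Since $m/4\ge rpq/1024$, this proves \eqref{eq:key} when the expression in parentheses is nonnegative. Otherwise \eqref{eq:key} is trivial.

\section{Proof of Proposition~\ref{prop:global}}\label{app:global}

We combine the repetition structure of \cite{CSG} with the matching of channel states used in ergodic alignment \cite{NGJV,KC}. Put $\rho=\lceil\sqrt K\rceil$ and $\beta=\min(p,q)$. We may assume that $\sqrt K>1/\beta$.

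\noindent{\bf Phase 1}: Each $\Tx_i$ has $m$ independent uniform bits $a_i[1],\dots,a_i[m]$. For each index $u$, all transmitters send $a_i[u]$ simultaneously in $\rho$ consecutive slots. The \emph{signature} of $u$ is the list of all cross gains in those slots.

Using global delayed CSIT, all nodes then form the same partition of the indices into batches of $\rho$ indices with equal signatures. The number of indices left over is bounded independently of $m$.

\noindent{\bf Phase 2}: The transmitters take turns. For every batch, $\Tx_i$ multicasts the sum of its $\rho$ bits to all receivers, using an erasure code. This takes $Km/(\rho p)+o(m)$ slots and succeeds with probability tending to one.

\noindent{\bf Decoding}: For each batch and each of the $\rho$ repetitions, $\Rx_j$ adds its outputs over the indices of the batch. The cross gains are equal within the batch, so the interference is a known combination of the multicast sums and can be removed.

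This leaves $\rho$ linear equations in the $\rho$ bits of $\Tx_j$. Their coefficients are direct gains, which played no part in the partition and so are independent Bernoulli$(p)$ variables. A row lies in the span of $u$ earlier rows with probability at most $(1-\beta)^{\rho-u}$. The expected rank is therefore at least $\rho-1/\beta$.

The mutual information between the bits of $\Tx_j$ and the observations of $\Rx_j$ is thus at least $(m/\rho)(\rho-1/\beta)-o(m)$. An outer random code across repetitions of the whole scheme achieves this rate. As $m\to\infty$, the sum-rate approaches
\[
\frac{K(\rho-1/\beta)}{\rho^2+K/p}\ge\frac{\sqrt K-1/\beta}{4+1/p}.
\]

\end{document}
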